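\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A continuum of realizable solutions of the TAP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to first order in the distance from equilibrium, which solutions of the TAP equations of the Sherrington-Kirkpatrick model can be approached by iteration in the large $N$ limit. At every temperature below $T_c$ we prove that all free energies in an interval extending upwards from the equilibrium value are realizable. Earlier constructions reached only the equilibrium value. Every realizable solution is marginal, which ties the fourth moment of its magnetizations to the second. Near equilibrium the only further first-order restriction is that the free energy cannot fall. If it rises, the self-overlap and any finite number of the remaining even moments can be changed at prescribed rates. The solutions have self-averaging free energies and zero overlap between independent runs, so these properties and marginality do not single out a critical free energy.
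\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Thouless, Anderson and Palmer (TAP) \cite{TAP} described the states of the Sherrington-Kirkpatrick (SK) model \cite{SK} by their magnetizations $m\in[-1,1]^N$. Let $J$ be symmetric with zero diagonal and independent centered Gaussian entries of variance $1/N$. Write $\langle\cdot\rangle$ for an average over sites and $\|v\|^2=\langle v^2\rangle$. The free energy per spin at temperature $T=1/\beta$ is
\begin{equation}
f=-\tfrac12\langle m\,Jm\rangle-\tfrac{\beta}{4}(1-q)^2-T\langle S(m)\rangle,\qquad q=\langle m^2\rangle,
\label{eq:f}
\end{equation}
where $S(m)$ is the entropy of an Ising spin of mean $m$. The TAP equations state that the residual
\begin{equation}
r=\big\|m-\tanh\beta[Jm-\beta(1-q)m]\big\|
\label{eq:r}
\end{equation}
vanishes. A solution is called marginal if
\begin{equation}
x_P=1-\beta^2\langle(1-m^2)^2\rangle
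\end{equation}
is zero, which is the condition for the band of Hessian eigenvalues to reach the origin \cite{BM79,Plefka}. Throughout we fix $\beta>1$.

Replica calculations give exponentially many solutions above the equilibrium free energy $f_0$. They also give a level $f_c>f_0$ below which the overlaps between solutions break replica symmetry \cite{BM80,MLC,DL}. Aspelmeier and Moore \cite{AM} asked which solutions an iteration finds. For a relaxed fixed-point map with $N\le320$ they observed three things: the free energy concentrates, the solutions are marginal, and different runs have nearly zero overlap. They concluded that iteration selects a border of the kind found at $f_c$. The free energy obtained numerically depends on the scheme \cite{ABBM,AM22}, which leaves open what values are possible as $N\to\infty$.

Rigorous work gives only a small part of the answer. Bolthausen's iteration \cite{Bolthausen} solves the equations in the replica symmetric phase. Montanari \cite{Montanari}, following an idea of Subag \cite{Subag}, built approximate solutions at low temperature out of many small orthogonal increments (see also Ref.~\cite{AMS}). His assumption on the Parisi measure has since been proved for all $\beta>1$ by Lopatto \cite{Lopatto}. These solutions have Parisi's magnetization distribution and the free energy $f_0$. We know of no earlier proof that an iteration can reach a nontrivial solution at any other free energy. On the negative side, Huang and Sellke \cite{HS} showed that stable algorithms do not find SK spin configurations with a gap in their local fields, and that Langevin dynamics does not find gapped minima of spherical models.

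Our purpose is to describe the realizable solutions near equilibrium. By an iteration we mean a scheme that alternates multiplication by $J$ with single-site operations for a number of steps independent of $N$; the definition is in Sec.~\ref{sec:iter}. For any iteration $f$, $q$, $r$ and $x_P$ have non-random limits as $N\to\infty$, which we denote by the same letters. A set of values with $q>0$ is \emph{realizable} if it is approached by a sequence of iterations along which $r\to0$. The first theorem is the expected half of the answer.

\begin{theorem}\label{th:marg}
Every iteration with $r<q$ satisfies $|x_P|\le Cr^{1/4}$, where $C$ depends only on $\beta$. Hence realizable solutions are marginal.
\end{theorem}

Our main result is a converse. Let $g_1,\dots,g_n$ be smooth even functions on $[-1,1]$ such that $1,m^2,m^4,g_1,\dots,g_n$ are linearly independent, for example $m^6,m^8,\dots$. We describe a solution by
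\begin{equation}
P=\big(f,\ q,\ \langle g_1(m)\rangle,\dots,\langle g_n(m)\rangle\big),
\end{equation}
and write $P_0$ for the value of $P$ in Parisi's solution.

\begin{theorem}\label{th:main}
Let $\beta>1$ and let $d=(d_f,d_q,d_1,\dots,d_n)\in\mathbb R^{n+2}$.

(a) If $d_f>0$, then $P_0+\epsilon d$ is realizable for all sufficiently small $\epsilon\ge0$.

(b) If $d_f<0$, then $P_0+\epsilon d$ is not realizable for any sufficiently small $\epsilon>0$.

In particular there is an $f_1(\beta)>f_0$ such that every $f\in[f_0,f_1]$ is realizable.
\end{theorem}

We use Montanari's method of representing an iteration by a stochastic integral, which has since been developed for other problems \cite{AMS,HSS}. The new step is to generate a second sequence of increments, orthogonal to those of $m$, and to use its Onsager reaction to steer the local fields. With suitable tuning this gives up an extensive amount of free energy and still ends on a solution of the TAP equations.

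Sec.~\ref{sec:iter} sets up the large $N$ description of an iteration and Sec.~\ref{sec:marg} proves Theorem~\ref{th:marg}. In Sec.~\ref{sec:above} we construct solutions with $f>f_0$, and in Sec.~\ref{sec:dir} we complete the proof of Theorem~\ref{th:main}. Open questions are listed in Sec.~\ref{sec:disc}. The longer calculations are in three Appendices. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Iteration details}
\label{sec:iter}

Each site receives a random seed $\omega_i$. The seeds are independent and identically distributed vectors with finite moments, and are independent of $J$. An \emph{iteration} computes
\begin{equation}
v^k_i=\mathcal F_k\big(\omega_i,h^0_i,\dots,h^{k-1}_i\big),\qquad h^k=Jv^k,\qquad k=0,\dots,K,
\end{equation}
and returns $m=v^K\in[-1,1]^N$. The functions $\mathcal F_k$ are bounded and Lipschitz, and neither they nor $K$ depend on $N$. The cost is $O(N^2)$ operations. Any fixed number of steps of the map of Ref.~\cite{AM} has this form, once $q$ is replaced at each step by its limit and the output is clipped to $[-1,1]$.

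We use the state evolution theorem \cite{Bolthausen,BayatiM,JM}, in the form of Proposition 2.1 of Ref.~\cite{Montanari} after the change of variables of Ref.~\cite{CMW}. It states that the joint empirical law of $(v_i^k,h_i^k)_{k\le K}$ converges in probability, in the quadratic Wasserstein distance, to the law of
\begin{equation}
V^k=\mathcal F_k(\omega,H^0,\dots,H^{k-1}),\qquad H^k=Z^k+\sum_{j<k}b_{kj}V^j .
\label{eq:SE}
\end{equation}
The cavity fields $Z^k$ form a centered Gaussian family, independent of $\omega$, with $\E Z^jZ^k=\E V^jV^k$. The Onsager coefficients are such that $\sum_jb_{kj}Z^j$ is the orthogonal projection of $V^k$ on the span of the cavity fields. For smooth $\mathcal F_k$ one can take $b_{kj}=\E\,\partial V^k/\partial Z^j$. It follows that
\begin{equation}
\E V^jH^k=\E V^jZ^k+\E V^kZ^j .
\label{eq:sym}
\end{equation}
In particular $P$ is self-averaging. Several runs on the same $J$ together form one iteration, so their overlaps are self-averaging as well. We also use the fact that the operator norm of $J$ tends to $2$.

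Any iteration can be symmetrized. Add an independent random sign $\varsigma$ to each seed and replace $\mathcal F_k(\omega,h)$ by $\varsigma\mathcal F_k(\omega,\varsigma h)$. This runs the old iteration on the couplings $\varsigma_iJ_{ij}\varsigma_j$ and multiplies its output by $\varsigma_i$, so $P$, $r$ and $x_P$ are unchanged. Reversing all the signs reverses $m$. Two runs with independent seeds therefore have zero limiting overlap.

Our solutions come from the following lemma, proved in Appendix~\ref{app:two}. We identify the plane with $\mathbb C$ and write $u\cdot v=\mathrm{Re}(u\bar v)$.

\begin{lemma}\label{lem:two}
Let $W$ be a standard planar Brownian motion on $[0,q]$. Let $u,e,s$ be complex processes, progressively measurable with respect to $W$, such that for almost every $t$
\begin{equation}
|e|=1,\qquad \E|u|^2=1,\qquad \E\,u\cdot s=0,\qquad \E|s|^2\le1 .
\label{eq:cond}
\end{equation}
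Put
\begin{equation}
\chi=\chi_1+i\chi_2=\E\,u\bar e,\qquad v=e+\chi_1u+\chi_2s,
\label{eq:v}
\end{equation}
and $M=\int u\cdot dW$, $H=\int v\cdot dW$. If $|M|\le1$, there are iterations for which the limiting law of $(m_i,(Jm)_i)$ is arbitrarily close to that of $(M,H)$ in the quadratic Wasserstein distance.
\end{lemma}

Montanari's algorithm is the case of real $u$, with $e=1$ and $s=0$.

\section{Marginality}
\label{sec:marg}

To prove Theorem~\ref{th:marg} we compare runs with correlated seeds, a device used for Langevin dynamics in Ref.~\cite{HS}. Make three runs of the symmetrized iteration. At each site their seeds are independent with probability $\pi$ and identical otherwise. Let $M,M',M''$ be the limiting outputs and $D^2=\E(M-M')^2$. Then $D=0$ at $\pi=0$ and $D^2=2q$ at $\pi=1$. Changing the seeds on a fraction $\eta$ of the sites changes the outputs by $O(\sqrt\eta)$ in norm, so $D$ is continuous in $\pi$. We may thus choose any $D>0$ with $r\le D\le\sqrt{2q}$.

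Let $Z$ be the difference of the cavity fields of $M$ and $M'$. It is Gaussian with variance $D^2$. Since the first two runs are exchangeable, $Z$ is uncorrelated with every cavity field of the third run, and so is independent of $M''$.

Let $H,H'$ be the fields of $M,M'$. Put $z=\beta(1-q)$, $X=H-zM$, $X'=H'-zM'$ and $V=\tanh\beta X-\tanh\beta X'$. In $L^2$, $V$ is within $2r$ of $M-M'$, and $X-X'$ has norm at most $(2+\beta)D$. Equation~(\ref{eq:sym}) then gives
\begin{equation}
\E\,V(X-X')+zD^2\le2\,\E VZ+CrD .
\label{eq:m1}
\end{equation}
Let $\bar\sigma=V/(X-X')\in(0,\beta]$, read as a derivative when $X=X'$. For $|\theta|\le1/(2\beta)$ let $w(\sigma)=\sigma/(1-\theta\sigma)$. Then
\begin{equation}
2VZ\le\frac{V^2}{w(\bar\sigma)}+w(\bar\sigma)Z^2=V(X-X')-\theta V^2+w(\bar\sigma)Z^2 .
\label{eq:m2}
\end{equation}
By the mean value theorem $\bar\sigma$ is within $CD$ of $\sigma''=\beta(1-M''^2)$ in $L^2$. The Cauchy-Schwarz inequality and independence give $\E\,w(\bar\sigma)Z^2\le D^2\,\E w(\sigma'')+CD^3$. Since $\E V^2=D^2+O(rD)$, Eqs.~(\ref{eq:m1}) and (\ref{eq:m2}) imply
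\begin{equation}
z+\theta\le\E\,w(\sigma'')+C(D+r/D).
\end{equation}
Now $w(\sigma)\le\sigma+\theta\sigma^2+2\beta^3\theta^2$, $\E\sigma''=z$ and $\E\sigma''^2=1-x_P$. Hence $\theta x_P-2\beta^3\theta^2\le C(D+r/D)$. The choice $\theta=x_P/(4\beta^3)$ is allowed because $|x_P|\le\beta^2$, and it gives $x_P^2\le C(D+r/D)$. Taking $D=\sqrt r$, or $D\to0$ if $r=0$, proves Theorem~\ref{th:marg}.

\section{Solutions above equilibrium}
\label{sec:above}

We first recall Parisi's solution. For a probability measure $\mu$ on $[0,1]$ put $\gamma(t)=\beta\mu([0,t])$ and solve
\begin{equation}
\Phi_t+\tfrac12\Phi_{xx}+\tfrac12\gamma\Phi_x^2=0
\label{eq:Parisi}
\end{equation}
backwards from $\Phi(1,x)=T\ln2\cosh\beta x$. Then $-f_0$ is the minimum over $\mu$ of $\Phi(0,0)-\frac12\int_0^1t\gamma\,dt$ \cite{Talagrand}, and the minimizer is unique \cite{ACunique}. We use two facts about it.

(i) The support of $\mu$ is an interval $[0,q_0]$ with $0<q_0<1$. The measure consists of a density, smooth on the closed interval, and an atom at $q_0$ (Theorem 1.1 of Ref.~\cite{Lopatto}).

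(ii) The function $\phi=\Phi_x$ is odd in $x$, is bounded together with its $x$ derivatives, and has $\phi_x>0$. The diffusion $dX=\gamma\phi\,dt+dB$, $X_0=0$, satisfies $\E\phi(t,X_t)^2=t$ on the support of $\mu$ \cite{ACprop,JT17}.

Let $\gamma_0$ be the restriction of $\gamma$ to $[0,q_0)$, extended to $q_0$ by continuity. It is smooth, and $\gamma_0(q_0)<\beta$ because of the atom. Since $\gamma=\beta$ beyond $q_0$, we have $\Phi(q_0,x)=T\ln2\cosh\beta x+\beta(1-q_0)/2$. The point $P_0$ consists of $f_0$, $q_0$ and the averages $\E g_j(\tanh\beta X_{q_0})$.

We deform this solution by letting the rate of diffusion $R=1+A(t,x,y)$ depend on the field $x$ and on a second coordinate $y$. On an interval $[0,q]$ let
\begin{equation}
\cL\phi=0,\qquad \phi(q,x,y)=\tanh\beta x,\qquad
\cL=\partial_t+\tfrac12R\,\partial_x^2+\tfrac12\partial_y^2+\gamma\phi\,\partial_x .
\label{eq:pde}
\end{equation}
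With $W=B+iY$ a planar Brownian motion, define
\begin{equation}
dX=\gamma M\,dt+\sqrt R\,dB,\qquad X_0=0,\qquad M_t=\phi(t,X_t,Y_t).
\end{equation}
We write $\sigma=\phi_x$, $\rho=\phi_y$ and $\tau=1-t/q$. Inside an expectation, functions are evaluated at $(t,X_t,Y_t)$. Functions on $[0,q]$ are identified with functions on $[0,q_0]$ at equal $\tau$.

Call $A$ \emph{admissible} if it is smooth with bounded derivatives, is even under $(x,y)\to(-x,-y)$, and is uniformly $O(\tau^3)$, as is each of its spatial derivatives. For small admissible $A$, $M$ is a bounded martingale with $M_0=0$. We require
\begin{equation}
\Gamma(t)\equiv\E M_t^2-t=0,\qquad 0\le t\le q .
\label{eq:Gamma}
\end{equation}
Let $C_0^2$ be the space of $C^2$ functions on $[0,q_0]$ that vanish at $0$. The next lemma is proved in Appendix~\ref{app:ift}.

\begin{lemma}\label{lem:ift}
At Parisi's solution the linearization $(\delta\gamma,\delta q)\mapsto\delta\Gamma$ is an isomorphism from $C[0,q_0]\times\mathbb R$ onto $C_0^2$. For small $A$ in any finite-dimensional space of admissible functions, Eq.~(\ref{eq:Gamma}) has a unique solution $(\gamma,q)$ near $(\gamma_0,q_0)$, which depends smoothly on $A$.
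\end{lemma}

With this choice of $(\gamma,q)$ set
\begin{equation}
z(t)=\beta(1-q)+\int_t^q\gamma\,dt',\qquad H_t=X_t+z(t)M_t .
\end{equation}
It\^o's formula gives $dM=u\cdot dW$ and $dH=v\cdot dW$, where
\begin{equation}
u=\sigma\sqrt R+i\rho,\qquad v=\sqrt R+zu,
\label{eq:uv}
\end{equation}
and Eq.~(\ref{eq:Gamma}) says that $\E|u|^2=1$. At the final time
\begin{equation}
M_q=\tanh\beta[H_q-\beta(1-q)M_q],\qquad \E M_q^2=q .
\end{equation}
These are the TAP equations with $H_q$ in place of $Jm$. Let $P(A)$ be the value of $P$ computed from the pair $(M_q,H_q)$. By Lemma~\ref{lem:two} it is realizable whenever $v$ can be written in the form (\ref{eq:v}). We show that this is so when two quantities are positive, namely $\E\rho$ and
\begin{equation}
\Delta(t)=\E\sigma-z(t).
\end{equation}

Differentiating Eq.~(\ref{eq:pde}) gives
\begin{equation}
\cL\sigma=-\gamma\sigma^2-\tfrac12R_x\sigma_x,\qquad
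\cL\rho=-\gamma\sigma\rho-\tfrac12R_y\sigma_x .
\label{eq:Lsigma}
\end{equation}
At $t=q$ both $\rho$ and $\Delta$ vanish. The first equation and $\E|u|^2=1$ give
\begin{equation}
\Delta'=-\tfrac12\E[R_x\sigma_x]+\gamma\,\E[(R-1)\sigma^2+\rho^2].
\end{equation}
For $A=0$ this shows that $\Delta\equiv0$, so Eq.~(\ref{eq:v}) holds with $e=1$ and $s=0$. Now take $R=1+\epsilon A$. We integrate $\Delta'$, apply the Feynman-Kac formula to $\rho$, and use $A=O(\tau^3)$, to obtain
\begin{equation}
|\rho|\le C\epsilon\tau^4,\qquad \Delta=\epsilon\Delta_A+O(\epsilon^2\tau^4),\qquad \E\rho=\epsilon\rho_A+O(\epsilon^2\tau^4).
\label{eq:expand}
\end{equation}
The first-order terms are evaluated in Parisi's solution:
\begin{align}
\Delta_A(t)&=\int_t^{q_0}\E\big[\tfrac12A_x\sigma_x-\gamma_0A\sigma^2\big]\,dt',\label{eq:DeltaA}\\
\rho_A(t)&=\frac12\int_t^{q_0}\E\Big[A_y\sigma_x\exp\int_t^{t'}\gamma_0\sigma\Big]\,dt'.
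\end{align}
Call an admissible $A$ \emph{good} if $\Delta_A\ge c\tau^4$ and $\rho_A\ge c\tau^4$ on $[0,q_0]$ for some $c>0$. This is an open condition in any finite-dimensional space of admissible functions.

\begin{lemma}\label{lem:good}
If $A$ is good, then $P(\epsilon A)$ is realizable for all small $\epsilon\ge0$. The range of $\epsilon$ is locally uniform in $A$ in any finite-dimensional space of admissible functions.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and $t<q$, and put $b=\epsilon\tau^3$ and $\eta=\epsilon\tau^4$. Then $R-1=O(b)$, $\rho=O(\eta)$, $\E\sigma^2=1+O(b)$ and
\begin{equation}
\eta\le b,\qquad b^2=\epsilon^{1/2}\eta^{3/2}.
\label{eq:scales}
\end{equation}
Both $\Delta$ and $\E\rho$ lie between $c\eta$ and $C\eta$, and $\E\sigma^3\ge c$ by continuity from Parisi's solution. Let
\[
\kappa=\E\,u\bar v=z+\E[\sigma R]+i\,\E[\rho\sqrt R],
\]
so that $\mathrm{Im}\,\kappa\ge c\eta$.

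We take $e=\exp(-i\theta\sigma)$ with a non-random $\theta\ge0$. Then $\chi=\E\,u\bar e$ satisfies
\[
2\chi_1-\mathrm{Re}\,\kappa=\Delta-\E[\sigma(\sqrt R-1)^2]-2\E[\sigma\sqrt R(1-\cos\theta\sigma)]-2\E[\rho\sin\theta\sigma].
\]
For $\theta=O(\sqrt\eta)$ the right side is $\Delta-\theta^2\E\sigma^3+o(\eta)$ as $\epsilon\to0$, uniformly in $t$. Its first zero therefore lies between $c\sqrt\eta$ and $C\sqrt\eta$. We choose this $\theta$, which is a measurable function of $t$. Then
\[
\chi_1=\tfrac12\mathrm{Re}\,\kappa=z+O(b),\qquad
\chi_2=\E[\sigma\sqrt R\sin\theta\sigma+\rho\cos\theta\sigma]=\theta+O(b)\ge c\sqrt\eta .
\]
It follows from Eq.~(\ref{eq:uv}) that
\begin{equation}
v-e-\chi u=1-i\theta\sigma-\exp(-i\theta\sigma)+O(b)=O(b).
\label{eq:small}
\end{equation}

Put $w=v-e-\chi_1u$. Then $\E\,u\bar w=\kappa-\chi-\chi_1=i(\mathrm{Im}\,\kappa-\chi_2)$, so $\E\,u\cdot w=0$. The left side of Eq.~(\ref{eq:small}) is $w-i\chi_2u$, whose mean square is $\E|w|^2-\chi_2^2+2\chi_2\,\mathrm{Im}\,\kappa$. By Eq.~(\ref{eq:scales}),
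\begin{equation}
\E|w|^2-\chi_2^2=O(b^2)-2\chi_2\,\mathrm{Im}\,\kappa\le(C\epsilon^{1/2}-c)\,\eta^{3/2}<0
\label{eq:slack}
\end{equation}
for small $\epsilon$. Thus $s=w/\chi_2$ satisfies Eqs.~(\ref{eq:cond}) and (\ref{eq:v}), and Lemma~\ref{lem:two} applies. All constants are locally uniform in $A$.
\end{proof}

Equation~(\ref{eq:slack}) explains the factor $\tau^3$. It is the lowest power for which this estimate holds right up to the final time.

Good functions exist. In terms of Parisi's solution define
\begin{equation}
A_*(t,x,y)=\tau^3\big[\sigma(t,x)-\E\sigma^3+\sigma_x(t,x)\tanh y\big].
\label{eq:Astar}
\end{equation}
In that solution $Y$ is independent of $X$, $\E\sigma^2=1$ and $\gamma_0\sigma\ge0$. Hence $\E A_*\sigma^2=0$ and
\begin{equation}
\Delta_{A_*}=\frac12\int_t^{q_0}\tau^3\,\E\sigma_x^2\,dt',\qquad
\rho_{A_*}\ge\frac12\int_t^{q_0}\tau^3\,\E\sigma_x^2\;\E\cosh^{-2}Y\,dt'.
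\end{equation}
For $0<t\le q_0$ the field $X_t$ has a positive density. Also $\sigma$ is not constant in $x$, because $\phi$ is bounded and strictly increasing. So $\E\sigma_x^2\ge c$ on $[q_0/2,q_0]$, and $A_*$ is good.

It remains to compute the free energy. Since $TS(\tanh\beta x)=T\ln2\cosh\beta x-x\tanh\beta x$, Eq.~(\ref{eq:f}) becomes
\begin{equation}
-f=\E\Psi(X_q)+\tfrac\beta4(1-q^2),\qquad \Psi(x)=T\ln2\cosh\beta x-\tfrac12x\tanh\beta x .
\label{eq:fPsi}
\end{equation}
Let $\Phi$ now solve Eq.~(\ref{eq:Parisi}) on $[0,q]$, with the deformed $(\gamma,q)$ and $\Phi(q,x)=T\ln2\cosh\beta x$. Then $\Phi_x-\phi$ and $\Phi_{xx}-\sigma$ are $O(\epsilon)$, and
\begin{align*}
\frac d{dt}\E\Phi&=\tfrac12\E[(R-1)\Phi_{xx}]+\tfrac12\gamma\big[t-\E(M-\Phi_x)^2\big]
=\tfrac12\E[(R-1)\sigma]+\tfrac12\gamma t+O(\epsilon^2),\\
\frac d{dt}\E XM&=\E[R\sigma]+\gamma t .
\end{align*}
Hence $\E\Psi(X_q)=\Phi(0,0)-\frac12\int\E\sigma\,dt+O(\epsilon^2)$. Using $\int z\,dt=\beta q(1-q)+\int t\gamma\,dt$ we find
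\[
-f=\Big[\Phi(0,0)-\frac12\int_0^qt\gamma\,dt+\frac\beta4(1-q)^2\Big]-\frac12\int_0^q\Delta\,dt+O(\epsilon^2).
\]
The bracket is Parisi's functional, and equals $-f_0$ at $\epsilon=0$. There its derivative with respect to $\gamma(t)$ is $\Gamma(t)/2=0$. Its derivative with respect to the endpoint $q$ is $\frac12[\E\sigma+\gamma_0\Gamma-\beta(1-q_0)]_{t=q_0}=0$. Thus $P(0)=P_0$. Writing $\dot P(A)$ for the derivative of $P(\epsilon A)$ at $\epsilon=0$, which is linear in $A$, we have shown that its first component is
\begin{equation}
\dot f(A)=\frac12\int_0^{q_0}\Delta_A\,dt .
\label{eq:fdot}
\end{equation}
For $A_*$ this gives
\begin{equation}
f=f_0+\frac\epsilon4\int_0^{q_0}t\,\tau^3\,\E\sigma_x^2\,dt+O(\epsilon^2).
\label{eq:gain}
\end{equation}
The coefficient is positive and $f$ is continuous in $\epsilon$. By Lemma~\ref{lem:good} a whole interval $[f_0,f_1]$ is realizable.

\section{The realizable directions}
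\label{sec:dir}

Lemma~\ref{lem:good} needs $\Delta_A$ to be positive at each time, whereas the hypothesis $d_f>0$ controls only its integral. The gap is closed by the fact that $\Delta_A$ can be moved from one time to another without changing the final solution. Let $\cA$ be the space of admissible functions that do not depend on $y$ and vanish for $t$ near $q_0$. Let $\cA_0$ be its subspace on which $\dot P=0$. We prove the following in Appendix~\ref{app:var}.

\begin{lemma}\label{lem:var}
(a) The map $\dot P:\cA\to\mathbb R^{n+2}$ is onto.

(b) For every smooth $\zeta$ with compact support in $(0,q_0)$ there is an $A\in\cA_0$ with $\Delta_A=\zeta'$.

(c) There is an $A\in\cA_0$ with $\Delta_A(0)\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Choose $c_*>0$ with $c_*\dot f(A_*)<d_f$. By Lemma~\ref{lem:var}(a) there is an $A_1\in\cA$ with $\dot P(A_1)=d-c_*\dot P(A_*)$. The function $\Delta_{A_1}$ is smooth and vanishes near $q_0$. By Eq.~(\ref{eq:fdot}) its integral is positive, and is unchanged if an element of $\cA_0$ is added to $A_1$.

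By part (c) we may assume $\Delta_{A_1}(0)>0$. There is then a smooth non-negative function with the same integral that agrees with $\Delta_{A_1}$ near both endpoints. The difference has the form $\zeta'$, so by part (b) we may assume $\Delta_{A_1}\ge0$. Since $\rho_{A_1}=0$, the function $A=c_*A_*+A_1$ is good, and $\dot P(A)=d$.

To remove the second-order error, choose $B_1,\dots,B_{n+2}\in\cA$ whose images under $\dot P$ are the coordinate vectors. The map
\[
(\epsilon,a)\mapsto\epsilon^{-1}\Big[P\Big(\epsilon A+\epsilon\sum_ja_jB_j\Big)-P_0\Big]
\]
extends smoothly to $\epsilon=0$, where it equals $d+a$. The implicit function theorem gives $a(\epsilon)=O(\epsilon)$ for which it equals $d$. For small $\epsilon\ge0$, Lemma~\ref{lem:good} applies to $A+\sum_ja_j(\epsilon)B_j$, so $P_0+\epsilon d$ is realizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Theorem 1 of Chen and Panchenko \cite{CP}, with Gaussian concentration, implies that the minimum of $f(m)$ over all $m$ with $\langle m^2\rangle\ge q_0$ is at least $f_0-o(1)$ in probability.

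Let $m$ have small residual $r$ and self-overlap $q$ close to $q_0$. Put $X=Jm-\beta(1-q)m$ and $m^\eta=\tanh[(1+\eta)\beta X]$ for $0\le\eta\le1$. Then $\|m^0-m\|=r$, so $f(m^0)-f(m)\to0$ with $r$, uniformly in $N$ on the event that $J$ has norm at most $3$. On that event $\|X\|\le3+\beta$. As $\langle(m^0)^2\rangle\ge q_0/2$, a fraction at least $c$ of the sites have $c\le|X_i|\le C$. Hence $\partial_\eta\langle(m^\eta)^2\rangle\ge c$.

The gradient of $Nf$ at $m^0$ is $X-Jm^0+\beta(1-\|m^0\|^2)m^0$, which has norm $O(r)$. The first two $\eta$ derivatives of $m_i^\eta$ and of $S(m_i^\eta)$ are bounded uniformly in $X_i$. Therefore $f(m^\eta)\le f(m^0)+Cr+C\eta^2$. Some $\eta\le C(|q-q_0|+r)$ brings the self-overlap to $q_0$ or above. Letting $N\to\infty$ and then $r\to0$, every realizable $P$ with $q$ near $q_0$ obeys
\begin{equation}
f\ge f_0-C(q-q_0)^2 .
\end{equation}
This excludes $P_0+\epsilon d$ for $d_f<0$ and small $\epsilon>0$.
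\end{proof}

\section{Discussion}
\label{sec:disc}

The three observations of Ref.~\cite{AM} hold for any symmetrized scheme that approaches a nontrivial solution in our sense. The free energy is self-averaging, the solution is marginal, and independent runs have zero overlap. By Theorem~\ref{th:main} they hold at every free energy of an interval, including values arbitrarily close to $f_0$ and hence below $f_c$. They therefore do not locate a critical free energy. The zero overlap comes from the independence of the seeds: Sec.~\ref{sec:marg} shows that the same scheme gives any overlap between $0$ and $q$ when some seeds are shared. Theorem~\ref{th:main} also shows that the realizable values of $P$ contain an open set. Thus no second identity among the free energy and the even moments accompanies $x_P=0$.

Several questions remain. We take $N\to\infty$ before $r\to0$, so our solutions are approximate in the same sense as those of Ref.~\cite{Montanari}. We do not show that exact solutions lie nearby at finite $N$, and we do not control isolated eigenvalues of the Hessian. Runs whose length grows with $N$ are not covered, nor do we decide whether the particular map of Ref.~\cite{AM} converges. Finally, Theorem~\ref{th:main} is local. It leaves open the directions with $d_f=0$ and the value of the highest realizable free energy.

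\appendix

\section{Iterations with two increments}
\label{app:two}

Here we prove Lemma~\ref{lem:two}. Divide $[0,q]$ into $L$ steps of length $\delta$, with Brownian increments $W_0,\dots,W_{L-1}$. As $L\to\infty$ we can approximate $u$, $s$ and $e$ in $L^2(dt\times\mathbb P)$ by step processes $u_k,s_k,e_k$. We take $u_k$, $s_k$ and the phase of $e_k$ to be smooth functions of $W_0,\dots,W_{k-1}$, bounded together with their derivatives. We then normalize $u_k$ in $L^2(\mathbb P)$ (replacing it by $1$ if it vanishes), project $s_k$ orthogonally to it, and shrink $s_k$ if necessary. This makes Eq.~(\ref{eq:cond}) exact at each step. Each correction is bounded by a multiple of the approximation error, so convergence is preserved. Put $\chi^k=\E\,u_k\bar e_k$.

We describe the iteration through the variables of Eq.~(\ref{eq:SE}). At finite $N$ a cavity field is computed by multiplying by $J$ and subtracting the Onsager terms. The seed consists of a planar Gaussian $G_0$ and real Gaussians $\omega_1,\dots,\omega_L$, all components being independent with variance $\delta$. Step $k$ forms
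\[
W_k=e_kG_k,\qquad U^k=u_k\cdot W_k,\qquad S^k=s_k\cdot W_k,
\]
obtains the cavity fields $Z(U^k)$ and $Z(S^k)$, and sets
\[
G_{k+1}=Z(U^k)+i\big[Z(S^k)+(1-\E|s_k|^2)^{1/2}\omega_{k+1}\big].
\]

Suppose that $G_0,\dots,G_k$ are independent planar Gaussians with variance $\delta$ per component. The same is then true of $W_0,\dots,W_k$, because $e_j$ is a rotation determined by earlier steps. By Eq.~(\ref{eq:cond}) the variables $U^j,S^j$ with $j\le k$ are mutually orthogonal, with mean squares $\delta$ and $\delta\,\E|s_j|^2$. Their cavity fields are therefore independent, and $G_{k+1}$ is a further independent planar Gaussian. By induction this holds for all $k$.

Since $U^k=(u_k\bar e_k)\cdot G_k$, its projection on the cavity fields is $\chi_1^kZ(U^{k-1})+\chi_2^kZ(S^{k-1})$ for $k\ge1$, and zero for $k=0$. By Eq.~(\ref{eq:SE}) the full field of $U^k$ is
\[
\mathrm{Re}\,G_{k+1}+\chi_1^kU^{k-1}+\chi_2^kS^{k-1},
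\]
with $U^{-1}=S^{-1}=0$. Now $\mathrm{Re}\,G_k=e_k\cdot W_k$. Apart from end terms of size $O(\sqrt\delta)$, the field of $\sum_kU^k$ is thus
\[
\sum_k\big(e_k+\chi_1^{k+1}u_k+\chi_2^{k+1}s_k\big)\cdot W_k .
\]
By It\^o's isometry and the continuity of translations in $L^2(dt)$, the sum $\sum_kU^k$ and its field converge to $(M,H)$.

To make the functions bounded and Lipschitz, replace each component $G$ of $G_k$ by $\Lambda\tanh(G/\Lambda)$. For fixed $L$ all functions and their first derivatives have polynomial bounds uniform in $\Lambda$. By induction on $k$ and dominated convergence, the covariances and Onsager coefficients tend to those above as $\Lambda\to\infty$. Finally, clip $\sum_kU^k$ to $[-1,1]$. Since $|M|\le1$ and $J$ has bounded norm, this changes the output and its field by arbitrarily little. The lemma follows.

\section{Nondegeneracy of Parisi's solution}
\label{app:ift}

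Here we prove Lemma~\ref{lem:ift}. After time is rescaled to $[0,q_0]$, Eq.~(\ref{eq:pde}) is polynomial in $\phi$, its derivatives, $\gamma$, $q$ and $A$. Its linearization in $\phi$ at Parisi's solution is a heat operator with smooth bounded lower-order terms. By the Schauder estimates, which need no regularity in time \cite{KP}, this operator is invertible on spaces of continuous functions that are bounded in a spatial H\"older norm of any fixed non-integer order. So $\phi$ and any fixed number of its spatial derivatives depend smoothly on $(\gamma,q,A)$ in the uniform norm. Averages along the diffusion are given by the linear backward equation, and they too depend smoothly on these parameters, uniformly in $t$. Since
\[
\Gamma'=\E[R\sigma^2+\rho^2]-1,\qquad\Gamma''=\E\,\cL(R\sigma^2+\rho^2),
\]
$\Gamma$ is a smooth map into $C_0^2$. By the implicit function theorem it suffices to prove the first statement of the lemma.

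At $A=0$, Eq.~(\ref{eq:Lsigma}) gives $\Gamma''=\E\sigma_x^2-2\gamma\,\E\sigma^3$, and hence
\begin{equation}
\delta\Gamma''=-2(\E\sigma^3)\,\delta\gamma+\delta\E\sigma_x^2-2\gamma_0\,\delta\E\sigma^3 .
\label{eq:Fred}
\end{equation}
Here $\E\sigma^3\ge c$. The last two terms and their time derivatives are bounded by $C(\sup|\delta\gamma|+|\delta q|)$, so they define a compact operator. The map $(\delta\gamma,\delta q)\mapsto(\delta\Gamma'',\delta\Gamma'(0))$ is therefore Fredholm of index zero, and we need only show that it is injective. The argument is a linearized form of the strict convexity of Parisi's functional \cite{ACunique,JT16}.

At fixed unscaled time, $\gamma$ changes by $\nu(t)=\delta\gamma-t\gamma_0'\,\delta q/q_0$. The shift of the endpoint changes $\phi$ at $t=q_0$ by
\[
-\phi_t\,\delta q=\nu_0\,\phi\sigma,\qquad \nu_0=[\gamma_0(q_0)-\beta]\,\delta q,
\]
because $\sigma_x=-2\beta\phi\sigma$ there. Let $\nu$ also denote the signed measure with density $\nu(t)$ and an atom $\nu_0$ at $q_0$. With $\delta M=\delta\phi+\sigma\,\delta X$, the linearized equations are
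\[
(\cL+\gamma_0\sigma)\,\delta\phi=-\nu(t)\phi\sigma,\qquad \frac d{dt}\delta X=\gamma_0\,\delta M+\nu(t)M .
\]
They show that $\delta M$ is a martingale. Its final value is $\sigma(Q_{q_0}+I)$, where $Q_t=\int_0^t\gamma_0\,\delta M\,dt'$ and $I=\int M\,d\nu$. The martingale property and It\^o's formula give, at $t=q_0$,
\[
\E[Q\,\delta M]=\int\gamma_0\,\E\,\delta M^2\,dt,\qquad
\E[\sigma Q^2]=\int\gamma_0\,\E[2\sigma Q\,\delta M-\sigma^2Q^2]\,dt .
\]
Their difference is $\E[\sigma QI]$. Since $\delta\Gamma=2\E[M\,\delta M]$, it follows that
\begin{equation}
\frac12\int\delta\Gamma\,d\nu=\E[I\,\delta M_{q_0}]=\E[\sigma(q_0,X_{q_0})I^2]+\int\gamma_0\,\E(\delta M-\sigma Q)^2\,dt .
\end{equation}
If $\delta\Gamma=0$, then $I=0$, because $\sigma>0$ and $\gamma_0\ge0$. But $I=\int\nu([t,q_0])\,dM_t$ has mean square $\int\nu([t,q_0])^2dt$, so $\nu=0$. As $\gamma_0(q_0)\ne\beta$, this forces $\delta q=0$ and then $\delta\gamma=0$.

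\section{Variations of the final distribution}
\label{app:var}

Here we prove Lemma~\ref{lem:var}. All unvaried quantities refer to Parisi's solution, and nothing depends on $y$. Let $p(t,x)$ be the density of $X_t$, which is smooth and positive for $0<t\le q_0$, and let $\lambda=\sigma_x/\sigma$. We consider first variations $(\delta\gamma,\delta q,A)$ with $A\in\cA$, without at first imposing $\delta\Gamma=0$. Two families of them will be used.

The first consists of the \emph{time changes} $t\to t+\epsilon\zeta(t)$, where $\zeta$ is smooth, $\zeta(0)=0$ and $\zeta$ vanishes near $q_0$. They have $A=\zeta'$, $\delta\gamma=(\gamma_0\zeta)'$ and $\delta q=0$. They give $\delta\Gamma=\zeta$ and $\delta\Delta=0$, and leave the law of $X_q$ unchanged.

The second has $\delta\gamma=0$ and $\delta q=0$. Let $a(t,x)$ be smooth, even in $x$ and compactly supported in $(0,q_0)\times\mathbb R$, and put
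\begin{equation}
A=a+2\xi_x,\qquad \cL\xi=\tfrac12a\lambda,\qquad \xi(q_0,x)=0 .
\label{eq:a}
\end{equation}
Then $\xi$ is odd and $A\in\cA$. The linearized equation $(\cL+\gamma_0\sigma)\delta\phi=-A\sigma_x/2$ is solved by $\delta\phi=-\xi\sigma$. So to first order $M$ is the old function $\phi$ evaluated at $\tilde X=X-\epsilon\xi$.

Given a time $t$ and a smooth function $O(x)$ with bounded derivatives, let $U$ solve $\cL U=0$ with $U(t,\cdot)=O$. Then
\[
\delta\E\,O(\tilde X_t)=\int_0^t\E\big[\tfrac12AU_{xx}-\gamma_0\sigma\xi U_x\big]dt'-\E[\xi O_x].
\]
The last expectation is the integral of $\E\cL(\xi U_x)=\E[\frac12a\lambda U_x-\gamma_0\sigma\xi U_x+\xi_xU_{xx}]$. Hence
\begin{equation}
\delta\E\,O(\tilde X_t)=\frac12\int_0^t\E[a\Omega]\,dt',\qquad \Omega=U_{xx}-\lambda U_x=\sigma\,(U_x/\sigma)_x .
\label{eq:response}
\end{equation}

\begin{proof}[Proof of (a)]
Write $m=\tanh\beta x$. If $\dot P$ is not onto, then by Eq.~(\ref{eq:fPsi}) there is a nontrivial linear combination $g(x)$ of $\Psi$, $m^2$ and the $g_j(m)$ such that $\delta\E g(X_q)=0$ whenever $\delta\Gamma=0$. By Lemma~\ref{lem:ift} there is then a bounded linear functional $\ell$ on $C_0^2$ with
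\[
\delta\E g(X_q)=\ell(\delta\Gamma)
\]
for all variations. Time changes show that $\ell$ vanishes on smooth functions that are zero near $q_0$. These are dense among the elements of $C_0^2$ whose value and first two derivatives vanish at $q_0$. So
\[
\ell(\delta\Gamma)=\ell_0\,\delta\Gamma(q_0)+\ell_1\,\delta\Gamma'(q_0)+\ell_2\,\delta\Gamma''(q_0).
\]

Vary only $\gamma$, by a bump of height one at $q_0$ and shrinking width. The variations of $X$, of $\phi$ and of its $x$ derivatives are $O(\int|\delta\gamma|)$. Thus $\delta\E g$, $\delta\Gamma$ and $\delta\Gamma'$ tend to zero, while Eq.~(\ref{eq:Fred}) gives $\delta\Gamma''(q_0)\to-2\E\sigma^3$. Therefore $\ell_2=0$.

At the final time $\Gamma=\E m^2-q$ and $\Gamma'=\beta^2\E(1-m^2)^2-1$. Consequently the function $\hat g=g-\ell_0m^2-\ell_1\beta^2(1-m^2)^2$ satisfies
\begin{equation}
\delta\E\hat g(X_q)=-\ell_0\,\delta q
\label{eq:ghat}
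\end{equation}
for all variations. Apply Eq.~(\ref{eq:response}) with $O=\hat g$ and $t=q_0$, where $\tilde X=X$. Since $a$ is an arbitrary even test function and $\Omega$ is even, $\Omega=0$. So $U_x/\sigma$ is constant in $x$, and being odd it is zero. Hence $\hat g$ is constant, and Eq.~(\ref{eq:ghat}) with $\delta q\ne0$ gives $\ell_0=0$.

Thus $g$ is a combination of $1$ and $(1-m^2)^2$. Since $\Psi$ is unbounded, its coefficient in $g$ is zero. What remains contradicts the linear independence of $1,m^2,m^4,g_1,\dots,g_n$.
\end{proof}

\begin{proof}[Proof of (b)]
Differentiating $\cL U=0$ and $\cL\ln\sigma=-\gamma_0\sigma-\lambda^2/2$ shows that $\Omega$ and $\lambda$ obey the same linear equation:
\begin{equation}
\cL\Omega=-(2\gamma_0\sigma+\lambda_x)\Omega,\qquad \cL\lambda=-(2\gamma_0\sigma+\lambda_x)\lambda .
\label{eq:same}
\end{equation}
Let $k(t,x)$ be smooth, even in $x$ and compactly supported in $(0,q_0)\times\mathbb R$, and choose
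\[
\tfrac12a=\cL k-(2\gamma_0\sigma+\lambda_x)k-(pk_x)_x/p .
\]
An integration by parts gives $\frac d{dt}\E[k\Omega]=\frac12\E[a\Omega]$, so Eq.~(\ref{eq:response}) becomes
\begin{equation}
\delta\E\,O(\tilde X_t)=\E[k(O_{xx}-\lambda O_x)].
\label{eq:local}
\end{equation}
The final distribution is thus unchanged. Taking $O=\phi^2$ gives $\delta\Gamma=2\E[k\sigma^2]$, which we cancel by a time change. The combined variation has $\delta\Gamma=0$, so its $A$ belongs to $\cA_0$ and $\Delta_A=\delta\Delta$.

By Eqs.~(\ref{eq:a}) and (\ref{eq:same}), $\xi=k\lambda+\tilde\xi$, where
\begin{equation}
\cL\tilde\xi=-(p\lambda k_x)_x/p,\qquad\tilde\xi(q_0,x)=0 .
\label{eq:xitilde}
\end{equation}
The deformed value of $\sigma$ is $\sigma(t,\tilde X)(1-\epsilon\xi_x)$ to first order. Equation~(\ref{eq:local}) with $O=\sigma$, and the identity $\sigma_{xx}-\lambda\sigma_x=\sigma\lambda_x$, give
\begin{equation}
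\Delta_A=\E[k\sigma\lambda_x]-\E[\sigma\xi_x]=-\E[\sigma\lambda k_x]-\E[\sigma\tilde\xi_x]=-\frac d{dt}\E[\phi\tilde\xi].
\label{eq:redis}
\end{equation}

Since $\sigma$ is never constant in $x$, each time in $(0,q_0)$ has a neighborhood in which $\lambda\ne0$ on some fixed compact interval $\mathcal I\subset(0,\infty)$. By a partition of unity we may assume that $\zeta$ is supported in such a neighborhood. Choose a smooth $\psi(t,x)$, even in $x$, supported where $|x|\in\mathcal I$ and $t\in\mathrm{supp}\,\zeta$, with $\int\sigma\psi\,dx=\zeta(t)$. Put $\tilde\xi=\psi_x/p$. Then
\[
\int_0^\infty p\,\cL\tilde\xi\,dx=\frac d{dt}\int_0^\infty p\,\tilde\xi\,dx=0 .
\]
So $p\,\cL\tilde\xi=-j_x$ for a smooth even function $j$ supported where $|x|\in\mathcal I$. The odd function $k_x=j/(p\lambda)$ integrates to an even, compactly supported $k$ for which Eq.~(\ref{eq:xitilde}) holds. Since $\E[\phi\tilde\xi]=-\int\sigma\psi\,dx=-\zeta$, Eq.~(\ref{eq:redis}) gives $\Delta_A=\zeta'$.
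\end{proof}

\begin{proof}[Proof of (c)]
For general $k$, Eq.~(\ref{eq:redis}) gives $\Delta_A(0)=-\sigma(0,0)\,\tilde\xi_x(0,0)$. Let $\hat p(t,x)$ be the derivative of the density of $X_t$ with respect to the starting point, at $X_0=0$. It is odd in $x$. From Eq.~(\ref{eq:xitilde}),
\[
\tilde\xi_x(0,0)=-\iint p\,\lambda\,k_x\,(\hat p/p)_x\,dx\,dt .
\]
Suppose this vanished for every $k$. As $k_x$ is an arbitrary odd test function, the odd function $\lambda(\hat p/p)_x$ would vanish for $0<t<q_0$, and by continuity at $t=q_0$. There $\lambda=-2\beta\tanh\beta x$, so $\hat p/p$ would be constant and odd, hence zero. This contradicts
\[
\int\hat p(q_0,x)\tanh\beta x\,dx=\sigma(0,0)>0,
\]
which follows from the martingale property of $M$.
\end{proof}

\end{document}
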